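\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\Proof{{\sl Proof.}\ }
\newcommand{\Lie}{\mathrm{Lie}}

\title{Poisson dependence and left dependence in free Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Umirbaev's theorem on pairs of elements of a free Poisson algebra of characteristic $0$. According to this theorem, two elements are Poisson dependent exactly when their universal differentials are left dependent, and exactly when they commute. The results on subalgebras of free Lie algebras used in earlier proofs are replaced by the additivity of the Poincar\'e--Birkhoff--Witt degree. We also extend the criterion in terms of differentials to any finite number of elements. It follows that the freeness of a finite set of elements can be decided by an algorithm.
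\end{abstract}

\maketitle

\noindent {\bf Mathematics Subject Classification (2020):} Primary 17B63; Secondary 17B01, 17B35, 16S10.

\noindent {\bf Key words:} free Poisson algebras, universal enveloping algebras, left dependence, Poisson dependence.

\section{Introduction}

Two noncommuting elements of a free associative algebra are free generators of the subalgebra they generate \cite{Cohn}. Makar-Limanov and Umirbaev \cite{MLU1} conjectured the same for a free Poisson algebra $P$ of characteristic $0$, and showed that commuting elements of $P$ are algebraically dependent. The conjecture was confirmed by Makar-Limanov and Shestakov \cite{MLSh} and by Umirbaev \cite{Um}. Umirbaev's result \cite[Theorem 5]{Um} says more. It is the equivalence of five conditions on a pair $f,g\in P$, one of which is the left dependence of the universal differentials $h_f,h_g$ over the universal enveloping algebra $P^e$. Our purpose is a simpler proof of this equivalence (Theorem \ref{t1}).

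The difficulty is to show that a left dependence between $h_f$ and $h_g$ makes them proportional. The proof in \cite{Um} uses Lyndon--Shirshov words, minimal representations of tensors, and theorems that relate subalgebras of a free Lie algebra to left ideals of its enveloping algebra. The simplest earlier proof known to us is the one given by Makar-Limanov and Umirbaev for free Poisson fields \cite[Theorem 2]{MLU2}. They pass to leading forms over the field of fractions and then quote two theorems. The first is Umirbaev's theorem that elements of a free Lie algebra are Lie dependent if they are left dependent over the enveloping algebra \cite[Lemma 4]{MLU2}. The second is the Shirshov--Witt theorem on the freeness of Lie subalgebras.

We keep the framework of \cite{Um,MLU2}: the basis of the enveloping algebra, the passage to fractions, and the reduction of leading forms. Both quoted theorems turn out to be unnecessary. Erasing a prefix in a relation between two homogeneous Lie elements $u,v$ gives $u=tv$, and then $t$ is a scalar because $u$ and $v$ both have Poincar\'e--Birkhoff--Witt (PBW) degree one. We also avoid the descent on a minimal Poisson relation that is used in \cite[Lemma 13]{Um} and \cite[Lemma 2]{MLU2}. Apart from the standard description of $P$, the proof needs only the PBW theorem, the Jacobian criterion and, to write $f$ and $g$ as polynomials in one element, the classical L\"uroth theorem for polynomials.

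For three or more elements, Umirbaev asked whether left dependence of the differentials still implies Poisson dependence, and whether freeness is algorithmically recognizable \cite[Problems 8 and 7]{Um}. A second application of the PBW theorem answers both questions affirmatively. We do not know of an earlier solution.

Section 2 realizes $P^e$ by operators. Section 3 contains two lemmas on left dependence, and Section 4 deduces the theorem on pairs from them. Section 5 treats several elements and is not needed for that theorem. Section 6 contains some comments.

Throughout, $k$ is a field of characteristic $0$, and associative and Poisson algebras have an identity. Statements of \cite{Um,MLU2} are numbered as in the arXiv versions.

\section{The enveloping algebra}

Let $e_1=x_1,\ldots,e_n=x_n,e_{n+1},\ldots$ be a homogeneous basis of the free Lie algebra $L=\Lie\langle x_1,\ldots,x_n\rangle$. The free Poisson algebra $P=k\{x_1,\ldots,x_n\}$ is the polynomial algebra $k[e_1,e_2,\ldots]$, with the bracket of $L$ extended by the Leibniz rule \cite{Shest}. Let $K$ be its field of fractions.

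The universal enveloping algebra $P^e$ is the associative algebra generated by the commutative algebra $P$ and by symbols $h_p$, linear in $p\in P$, subject to
\begin{equation}\label{f1}
h_{\{p,q\}}=[h_p,h_q],\qquad h_{pq}=ph_q+qh_p,\qquad h_pq=qh_p+\{p,q\}.
\end{equation}
The map $p\mapsto h_p$ is the universal derivation, denoted by $H$ in \cite{Um}. Put $y_i=h_{x_i}$ and $y=(y_1,\ldots,y_n)$. The first two relations give
\begin{equation}\label{f2}
h_{e_j}=e_j(y),\qquad h_p=\sum_j\frac{\partial p}{\partial e_j}\,e_j(y).
\end{equation}
By the third relation, $P^e$ is therefore spanned as a left $P$-module by the words in $y_1,\ldots,y_n$, including the empty word.

Take one more variable $z$, and extend the bracket of $k\{x_1,\ldots,x_n,z\}$ to its field of fractions $K'$ by the quotient rule. Let $K$ act on $K'$ by multiplication, and let $h_p$ act as $\{p,\cdot\}$. These operators satisfy (\ref{f1}), and the third relation holds for all $q\in K$. Denote by $D$ the algebra of operators generated by $K$ and $y_1,\ldots,y_n$. The next lemma and its proof come from \cite[Theorem 2]{Um} and \cite[Proposition 1]{MLU2}.

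\begin{lm}\label{l1}
The words in $y_1,\ldots,y_n$ form a basis of the left $K$-space $D$. The homomorphism $P^e\rightarrow D$ is injective.
\end{lm}
\Proof The words span $D$ by the third relation in (\ref{f1}). The word $y_{i_1}\ldots y_{i_r}$ sends $z$ to the Lie element $[x_{i_1},[\ldots,[x_{i_r},z]\ldots]]$. In the associative expansion of this element, the only monomial ending in $z$ is $x_{i_1}\ldots x_{i_r}z$. Hence these Lie elements, together with the $e_j$, are part of a basis of $\Lie\langle x_1,\ldots,x_n,z\rangle$. So they are independent variables over $K$, and the words are linearly independent over $K$. Since the words span $P^e$ over $P$, injectivity follows. $\Box$

\medskip

We identify $P^e$ with its image. Elements $s_1,\ldots,s_m$ of a ring are {\em left dependent} over it if $\sum a_is_i=0$ for some elements $a_i$ of the ring, not all zero. For elements of $P^e$, left dependence over $P^e$ and over $D$ are the same: multiply a relation on the left by a common denominator.

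Let $0\neq a=\sum c_ww\in D$, where $c_w\in K$. Define $\deg a$ as the greatest length of a word occurring in $a$, and put $\deg 0=-\infty$. The {\em leading form} $\bar a$ is the sum of the terms of this length, regarded as an element of the free associative $K$-algebra $B=K\langle y_1,\ldots,y_n\rangle$, in which $K$ is central. In $D$, moving a coefficient past a word adds only shorter words. Thus, for nonzero $a,b\in D$,
\begin{equation}\label{f3}
\overline{ab}=\bar a\,\bar b,\qquad \deg ab=\deg a+\deg b.
\end{equation}

The algebra $B$ is the universal enveloping algebra of the free Lie $K$-algebra $L_K=K\otimes_kL$. By the PBW theorem \cite[Chapter V]{Jac}, $L_K$ embeds in $B$. Moreover, if $B$ is filtered by the spans of products of at most $r$ elements of $L_K$, then the associated graded algebra is the symmetric algebra of $L_K$, which is a domain. The degree defined by this filtration will be called the {\em order}. So the order of a product is the sum of the orders, the nonzero elements of $L_K$ have order $1$, and the elements of order $0$ lie in $K$.

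Let $M\subseteq D$ be the left $K$-space with basis $e_1(y),e_2(y),\ldots$. Since the $e_j$ are homogeneous, the leading form of a nonzero element of $M$ lies in $L_K$. By (\ref{f2}), $h_p$ lies in $M$, and its coordinates are the partial derivatives of $p$. The Jacobian criterion (see \cite[Theorem 16.14]{Eis}) therefore takes the following form.

\medskip

(J) {\em Elements $p_1,\ldots,p_m\in P$ are algebraically independent over $k$ if and only if $h_{p_1},\ldots,h_{p_m}$ are linearly independent over $K$.}

\section{Left dependence}

\begin{lm}\label{l2}
Every two-dimensional $K$-subspace $V$ of $M$ has a basis $u,v$ such that
\begin{equation}\label{f4}
\deg(au+bv)=\max\{\deg au,\deg bv\}\quad\text{for all } a,b\in D.
\end{equation}
Consequently, every basis of $V$ is left independent over $D$.
\end{lm}
\Proof Choose a nonzero $v\in V$ of least degree and any $u\in V\setminus Kv$. Suppose that (\ref{f4}) fails for some $a,b$. Then $a$ and $b$ are nonzero and, by (\ref{f3}),
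\[
\bar a\,\bar u+\bar b\,\bar v=0,\qquad \deg a\leq\deg b.
\]
Let $w$ be a word occurring in $\bar a$ with coefficient $c\neq0$. In the last equation, keep only the words beginning with $w$ and erase this prefix. As $w$ is no longer than the words of $\bar b$, the result is
\[
c\,\bar u+t\,\bar v=0,\qquad t\in B.
\]
Both $\bar u$ and $\bar v$ have order $1$, so $t$ has order $0$, that is, $t\in K$. But then $cu+tv$ is a nonzero element of $V$ of degree less than $\deg v$. This contradiction proves (\ref{f4}).

By (\ref{f3}) and (\ref{f4}), $u$ and $v$ are left independent. Any other basis of $V$ is obtained from them by an invertible matrix over $K\subseteq D$, so it is left independent too. $\Box$

\medskip

Elements $f_1,\ldots,f_m\in P$ are {\em Poisson free} if the homomorphism
\[
k\{z_1,\ldots,z_m\}\longrightarrow P,\qquad z_i\mapsto f_i,
\]
is injective, and {\em Poisson dependent} if it is not.

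\begin{lm}\label{l3}
If $h_{f_1},\ldots,h_{f_m}$ are left independent over $D$, then $f_1,\ldots,f_m$ are Poisson free.
\end{lm}
\Proof The words in $h_{f_1},\ldots,h_{f_m}$ are linearly independent over $K$. Indeed, a linear relation between them has the form $c+\sum a_ih_{f_i}=0$, where $c\in K$ and the $a_i$ are combinations of shorter words. Applying this operator to $1\in K'$ gives $c=0$. Then all $a_i=0$ by hypothesis, and all coefficients vanish by induction on the length.

Let $l_1,l_2,\ldots$ be a basis of $\Lie\langle z_1,\ldots,z_m\rangle$. These elements are linearly independent in $K\langle z_1,\ldots,z_m\rangle$. By the first paragraph, the operators
\begin{equation}\label{f5}
\omega_j=l_j(h_{f_1},\ldots,h_{f_m})=h_{l_j(f_1,\ldots,f_m)}
\end{equation}
are linearly independent over $K$. By (J), the elements $l_j(f_1,\ldots,f_m)$ are algebraically independent. This is the assertion, because $k\{z_1,\ldots,z_m\}=k[l_1,l_2,\ldots]$. $\Box$

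\section{Two generated subalgebras}

We use the following form of L\"uroth's theorem, which goes back to Gordan and E.~Noether (see \cite[Section 1.2]{Sch}). If a field between $k$ and $k(t_1,\ldots,t_N)$ has transcendence degree $1$ over $k$ and contains a nonconstant polynomial, then it equals $k(a)$ for some $a\in k[t_1,\ldots,t_N]$.

\begin{theor}[Umirbaev \cite{Um}]\label{t1}
Let $P=k\{x_1,\ldots,x_n\}$, where $k$ has characteristic $0$. For $f,g\in P$, each of the following conditions implies all the others:

(i) the pair $f,g$ is Poisson dependent;

(ii) the pair $h_f,h_g$ is left dependent over $P^e$;

(iii) the pair $f,g$ is algebraically dependent over $k$;

(iv) $f,g\in k[a]$ for some $a\in P$;

(v) $\{f,g\}=0$.
\end{theor}
\Proof Lemma \ref{l3} gives (i)$\Rightarrow$(ii).

If $f,g$ are algebraically independent, then $h_f,h_g$ form a basis of a two-dimensional subspace of $M$ by (J). They are left independent by Lemma \ref{l2}. This gives (ii)$\Rightarrow$(iii).

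Assume (iii). If $f,g\in k$, take $a=0$. Otherwise $k(f,g)=k(a)$ for some $a\in P$, by L\"uroth's theorem. Write $f=r(a)/s(a)$ with coprime $r,s\in k[t]$. Then $s(a)$ divides $r(a)$ in $P$, so it divides $1$ by B\'ezout's identity. Hence $s(a)\in k$ and $f\in k[a]$. The same applies to $g$, and (iv) follows.

The Leibniz rule gives (iv)$\Rightarrow$(v). Finally, (v)$\Rightarrow$(i) because $\{z_1,z_2\}\neq0$ in $k\{z_1,z_2\}$. $\Box$

\medskip

Formula (\ref{f4}) also gives \cite[Theorem 6]{Um}. The Jacobian matrix $J(\psi)=[u_{ij}]$ of an endomorphism $\psi$ of $P$ is defined by $h_{\psi(x_i)}=\sum_ju_{ij}y_j$, where $u_{ij}\in P^e$.

\begin{co}\label{c1}
If $\psi$ is an endomorphism of $P=k\{x_1,x_2\}$ and $J(\psi)$ is invertible over $P^e$, then $f=\psi(x_1)$ and $g=\psi(x_2)$ lie in $k[x_1,x_2]$.
\end{co}
\Proof By Lemma \ref{l1}, $y_1,y_2$ are left independent over $D$. Hence $h_f,h_g$ are left independent and generate the same left ideal. Apply Lemma \ref{l2} to $V=Kh_f+Kh_g$ and write $y_i=au+bv$ with $a,b\in D$. Since $u$ and $v$ have positive degree, (\ref{f4}) forces $a,b\in K$. Thus $V=Ky_1+Ky_2$. By (\ref{f2}), $f$ and $g$ involve no $e_j$ with $j>2$. $\Box$

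\section{Dependence of several elements}

We now prove the converse of Lemma \ref{l3}. The argument rests on the freeness of an enveloping algebra over the enveloping algebra of a subalgebra. This is classical for Lie algebras \cite[Proposition 2.2.7]{Dix}. For Lie--Rinehart algebras it is a consequence of Rinehart's PBW theorem \cite{Rin}; compare \cite[Proposition 1.15]{BKS}. The case that we need is proved below.

\begin{theor}\label{t2}
Elements $f_1,\ldots,f_m$ of $P$ are Poisson dependent if and only if $h_{f_1},\ldots,h_{f_m}$ are left dependent over $P^e$.
\end{theor}
\Proof One direction is Lemma \ref{l3}. For the other, let $f_1,\ldots,f_m$ be Poisson free. By (J), the elements $\omega_j$ of (\ref{f5}) are linearly independent over $K$. Complete them to a basis of $M$ by elements $\eta_1,\eta_2,\ldots$. Write $\eta^\alpha$ and $\omega^\beta$ for ordered monomials in these elements.

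Let $F_r\subseteq D$ be the left $K$-span of the products of at most $r$ operators $e_j(y)$. By Lemma \ref{l1} and the PBW theorem for $L$, the ordered products form a basis of $F_r$. Since $[e_j(y),K]\subseteq K$, the spaces $F_r$ filter the algebra $D$, and the associated graded algebra is the symmetric algebra $S_K(M)$. For $c\in K$, the symbol of $\eta^\alpha c\,\omega^\beta$ in $S_K(M)$ is $c\,\eta^\alpha\omega^\beta$, and the monomials $\eta^\alpha\omega^\beta$ form a basis of $S_K(M)$. By induction on $r$, every element of $D$ has a unique expression
\begin{equation}\label{f6}
\sum_{\alpha,\beta}\eta^\alpha c_{\alpha\beta}\,\omega^\beta,\qquad c_{\alpha\beta}\in K.
\end{equation}

Put $E=\bigoplus_\beta K\omega^\beta$. The words in $z_1,\ldots,z_m$ and the ordered monomials in $l_1,l_2,\ldots$ are two bases of $k\langle z_1,\ldots,z_m\rangle$. The substitution $z_i\mapsto h_{f_i}$ takes the second basis to the $\omega^\beta$. Hence the words in $h_{f_1},\ldots,h_{f_m}$ also form a $K$-basis of $E$.

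Suppose that $\sum_ia_ih_{f_i}=0$ with $a_i\in D$. Write $a_i=\sum_\alpha\eta^\alpha b_{\alpha i}$, where $b_{\alpha i}\in E$. For each $\alpha$, the sum $\sum_ib_{\alpha i}h_{f_i}$ lies in $E$, so it is zero by the uniqueness of (\ref{f6}). Expand this sum in words and separate them by their last letter. We obtain $b_{\alpha i}=0$ for all $\alpha$ and $i$, and so all $a_i=0$. $\Box$

\medskip

An algorithm for left dependence was given in \cite[Theorem 4]{Um}. We repeat it over $D$ in the next proof.

\begin{co}\label{c2}
If $k$ is constructive, then there is an algorithm that decides whether given elements $f_1,\ldots,f_m\in P$ are Poisson free.
\end{co}
\Proof Compute $s_i=h_{f_i}$ by (\ref{f2}). By Theorem \ref{t2}, we have to decide whether the $s_i$ are left independent over $D$. Order the words in $y_1,\ldots,y_n$ first by length and then lexicographically. By (\ref{f3}), the greatest word of a product is the product of the greatest words of its factors.

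If some $s_i$ is zero, the system is dependent. If the greatest word of $s_j$ is a suffix of the greatest word of $s_i$, where $i\neq j$, cancel the latter by subtracting a left multiple of $s_j$ from $s_i$. This invertible operation does not affect dependence, and it can be repeated only finitely often because the words are well ordered. If neither case applies, then the nonzero summands of any sum $\sum a_is_i$ have distinct greatest words, and the system is independent. $\Box$

\section{Comments}

Erasing a prefix, as in Lemma \ref{l2}, is the basic step of Cohn's weak algorithm \cite{Cohn}. The comparison of orders that follows it is the one-dimensional case of a standard consequence of the PBW theorem: $\mathfrak g\cap U(\mathfrak g)\mathfrak h=\mathfrak h$ for a Lie subalgebra $\mathfrak h$ of $\mathfrak g$. The simplification comes from noticing that this case is all that Theorem \ref{t1} requires.

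For $p\in K$, the operator $h_p=\{p,\cdot\}$ on $K'$ still satisfies (\ref{f1}), (\ref{f2}) and (J). Therefore the proofs of Theorems \ref{t1} and \ref{t2} apply to elements of the free Poisson field $K$, with $D$ in place of $P^e$. Only condition (iv) changes. It becomes $f,g\in k(a)$ for some $a\in K$, and follows from (iii) because every subfield of $k(t_1,\ldots,t_N)$ of transcendence degree $1$ over $k$ is a simple extension of $k$ \cite[Section 1.2]{Sch}. This recovers \cite[Theorem 2]{MLU2}.

Corollary \ref{c2} contrasts with the case of free associative algebras, where freeness is not algorithmically recognizable (see the discussion in \cite[Section 7]{Um}). Our method does not settle the membership problems for subalgebras of $P$ and for left ideals of $P^e$ \cite[Problems 5 and 6]{Um}. Unlike dependence, membership can change when denominators are allowed.

\end{document}
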